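\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\widehat T}
\newcommand{\B}{\mathcal B}
\newcommand{\BV}{\mathrm{BV}}
\begin{document}

\title[Mixing coefficients via Lebesgue measure]
{Mixing coefficients of piecewise monotonic maps via Lebesgue measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aaronson and Nakada on the
$\phi$- and $\psi$-mixing coefficients of interval maps. The estimates
are made for Lebesgue measure, where they come from the product rule, and
are carried over to the invariant measure by shifting the events. The
$\psi$-mixing statement then holds without the assumption that the map is
basic, and the failure of $\phi$-mixing needs no generating partition.
\end{abstract}

\subjclass[2020]{37A25, 37E05, 60G10}
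\maketitle

\section{Introduction}

\subsection*{Measures of dependence}
Mixing coefficients quantify how nearly independent the past of a process
is of its remote future (see \cite{Br}). For sub-$\sigma$-algebras
$\mathcal A,\mathcal B$ of a probability space, put
$d(A,B):=|P(A\cap B)-P(A)P(B)|$ and
\begin{gather*}
\phi_+(\mathcal A,\mathcal B):=\sup\frac{d(A,B)}{P(A)},\qquad
\phi_-(\mathcal A,\mathcal B):=\sup\frac{d(A,B)}{P(B)},\\
\psi(\mathcal A,\mathcal B):=\sup\frac{d(A,B)}{P(A)P(B)},
\end{gather*}
the suprema being over $A\in\mathcal A$, $B\in\mathcal B$ of positive
probability.

\subsection*{Piecewise monotonic maps}
Write $m$ for Lebesgue measure on $X:=[0,1]$. A \emph{PM map}
$(X,T,\alpha)$ consists of a non-singular map $T:X\to X$ and a finite or
countable partition $\alpha$ of $X$ (mod $m$) into open intervals, on each
of which $T$ is absolutely continuous and strictly monotonic. The
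\emph{$k$-cylinders} are the nonempty sets
$\bigcap_{j=0}^{k-1}T^{-j}a_j$ with $a_j\in\alpha$. They are open
intervals and form a partition $\alpha_k$ (mod $m$). We set
$\alpha_0:=\{(0,1)\}$.

The transfer operator $\T$ on $L^1(m)$ is defined by
$\int_B\T f\,dm=\int_{T^{-1}B}f\,dm$. For $a\in\alpha_k$, let
$v_a:T^ka\to a$ be the inverse of $T^k|_a$, and put
\[
w_a:=\T^k1_a=|v_a'|\,1_{T^ka},\qquad\text{so that}\quad\int w_a\,dm=m(a).
\]

\subsection*{Mixing coefficients of PM maps}
Given an absolutely continuous invariant probability (a.c.i.p.)
$dP=h\,dm$, the coefficients of the map are, with respect to $P$,
\[
\xi(n):=\sup_{k\ge1}\xi\bigl(\sigma(\alpha_k),T^{-(n+k)}\B(X)\bigr)
\qquad(\xi=\phi_+,\phi_-,\psi).
\]

\subsection*{RU maps}
Let $\|f\|_{\BV}:=\|f\|_\infty+\bigvee_Xf$, computed for a version of $f$
of least variation. An \emph{RU map} is a PM map with
\begin{gather*}
\theta:=\|1/T'\|_\infty<1,\tag{U}\\
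\mathcal R:=\sum_{b\in\alpha}\|w_b\|_{\BV}<\infty.\tag{R}
\end{gather*}
If it is ergodic for $m$, it has a unique a.c.i.p. $dP=h\,dm$, and
$h\in\BV$ (\cite{Ry}). An ergodic RU map is \emph{basic} if it is also
conservative, in which case $h>0$ a.e. It is \emph{weakly mixing} if it is
so with respect to $P$. We write
\[
\delta:=\operatorname*{ess\,inf}_{[h>0]}h .
\]
By Rychlik's theorem (\cite{Ry}; see \cite{H-K} for finite $\alpha$), a
weakly mixing RU map admits $C>0$ and $r\in(0,1)$ with
\begin{equation}\label{gap}
\Bigl\|\T^nf-h\int f\,dm\Bigr\|_\infty\le Cr^n\|f\|_{\BV}
\qquad(f\in\BV,\ n\ge1).
\end{equation}
This even holds with the BV norm on the left. Throughout, $C$ and $r$ are
any constants satisfying \eqref{gap}.

\subsection*{AFU maps}
An \emph{AFU map} is a PM map which is a $C^2$ diffeomorphism on the
closure of each $b\in\alpha$ and satisfies (U) together with
\begin{gather*}
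\#\{Tb:\ b\in\alpha\}<\infty,\tag{F}\\
L:=\sup|T''|/(T')^2<\infty.\tag{A}
\end{gather*}
We use the following from Zweim\"uller \cite{Z}, in the form recorded in
\cite[\S0]{A-N}:
\begin{equation}\label{low}
\text{an AFU map is an RU map, and if it is ergodic, then $\delta>0$.}
\end{equation}

\subsection*{Earlier work}
For the Gauss map, Khintchine \cite{Kh} and L\'evy \cite{L} estimated
$\|\T^nw_a/m(a)-h\|_\infty$ uniformly over cylinders. This concerns orbits
started from Lebesgue measure. Gordin \cite{Go} estimated the analogous
quantity for orbits started from $P$, where $w_a$ is replaced by
$w_a\cdot h\circ v_a$. Rychlik \cite{Ry} proved exponential absolute
regularity for weakly mixing RU maps, and Aaronson and Nakada \cite{A-N}
proved the theorem considered here. A later, related criterion for
continued fraction mixing is \cite[proposition 7.1]{A-Z}.

The proof in \cite{A-N} works with the products $w_a\cdot h\circ v_a$.
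Besides \eqref{gap} and \eqref{low}, it uses Rychlik's inequality
\cite[proposition 1]{Ry} for $\phi_-$, and two-sided distortion bounds and
a BV estimate of those products for $\psi$. The two cases have separate
mixing estimates. For $\phi_+$ it uses a covering by cylinders of two
different orders.

We go back to the functions $w_a$. A single lemma turns a bound on their
variation into a mixing estimate for $P$, and both bounds we need come from
applying the product rule to one recursion. The only dynamical results
quoted in the proof are \eqref{gap}, which supplies the rate $r$ in the
statement, and \eqref{low}. The statement on $\phi_+$ is reduced to
uniform continuity.

The individual devices have precedents. Applying \eqref{gap} cylinder by
cylinder is the method of \cite{Ry} and \cite{A-N}. Reaching the stationary
law by shifting is familiar from chains with complete connections
(see \cite{I-K} for continued fractions). Product rule estimates of
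variation go back to \cite{L-Y} and \cite{H-K}. Our bound \eqref{sum} is,
up to its constant, the case $f=1$ of Rychlik's inequality. That inequality
underlies his proof of \eqref{gap}, but once \eqref{gap} is given, this
case takes only a few lines. The bound \eqref{der} is the classical
consequence of Adler's condition \cite{Ad}. Testing $\phi_+$ on a cylinder
with small image is the idea of \cite{A-N}.

\section{Mixing coefficients of RU maps}

\begin{theorem}[cf. {\cite[theorem 1]{A-N}}]\label{main}\ \par
{\rm(a)} A weakly mixing RU map with $\delta>0$ satisfies
$\phi_-(n)\le Dr^n$ for some $D>0$ and all $n\ge1$.

{\rm(b)} A weakly mixing AFU map with
$\eta:=\inf\{m(T^ka):k\ge1,\ a\in\alpha_k\}>0$ satisfies
$\psi(n)\le Dr^n$ for some $D>0$ and all $n\ge1$.

{\rm(c)} A PM map with a.c.i.p. $P$, finite $\alpha$ and
\[
\inf\{m(T^ka):\ k\ge1,\ a\in\alpha_k,\ P(a)>0\}=0
\]
satisfies $\phi_+(n)=1$ for all $n\ge1$.
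\end{theorem}

\subsection*{Remarks}
1) In \cite{A-N}, part (b) is proved for basic maps, and part (c) for
generating $\alpha$. Neither assumption is needed here.

2) The condition $P(a)>0$ in (c) is not written in \cite{A-N}, but the
proof there uses it when conditioning on a cylinder. It is automatic if
$P\sim m$. Without it the statement is false in general (see \S2).

\section*{Proof of theorem 1}

Extend functions on $X$ by zero, and let $V(f)$ be the least total
variation on $\mathbb R$ of a version of $f$. When finite, it is attained
by the right continuous version. Clearly $\|f\|_{\BV}\le2V(f)$ and
$V(f)\le2\|f\|_{\BV}$.

\begin{lemma}\label{shift}
Let $(X,T,\alpha)$ be a weakly mixing RU map and let $s\in\{0,1\}$.
Suppose that, for every $k\ge1$ and every union $A$ of $k$-cylinders,
\[
\sum_{a\in\alpha_k,\ a\subset A}V(w_a)\le M\,m(A)^s .
\]
Then for all such $k$ and $A$, all $n\ge1$ and all $B\in\B(X)$,
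\[
|P(A\cap T^{-(n+k)}B)-P(A)P(B)|\le 2CMr^n\,P(A)^s\,m(B\cap[h>0]).
\]
\end{lemma}

\begin{proof}
Removing the $P$-null set $[h=0]$ from $B$ changes neither side, so assume
$B\subset[h>0]$. By \eqref{gap},
\begin{align*}
|m(A\cap T^{-(n+k)}B)-m(A)P(B)|
&=\Bigl|\sum_{a\subset A}\int_B\bigl(\T^nw_a-m(a)h\bigr)\,dm\Bigr|\\
&\le2CMr^n\,m(A)^s\,m(B).
\end{align*}
Apply this to $T^{-j}A$, which is a union of $(k+j)$-cylinders mod $m$:
\[
\bigl|m\bigl(T^{-j}(A\cap T^{-(n+k)}B)\bigr)-m(T^{-j}A)P(B)\bigr|
\le2CMr^n\,m(T^{-j}A)^s\,m(B).
\]
Now let $j\to\infty$. By \eqref{gap},
$m(T^{-j}E)=\int_E\T^j1\,dm\to P(E)$ for every Borel set $E$.
\end{proof}

Since $m(B\cap[h>0])\le P(B)/\delta$, parts (a) and (b) follow, with
$D=2CM/\delta$, from the hypothesis of the lemma for $s=0$ and $s=1$
respectively. In (b), $\delta>0$ by \eqref{low}.

To check the hypothesis, put $g_b:=1_b/|T'|$ for $b\in\alpha$. The
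$(k+1)$-cylinders are the nonempty sets $c=a\cap T^{-k}b$ with
$a\in\alpha_k$, $b\in\alpha$, and
\begin{equation}\label{rec}
w_c=\T(1_bw_a)=1_{Tb}\,(g_bw_a)\circ v_b\qquad(k\ge0).
\end{equation}

\begin{proof}[Proof of theorem 1 {\rm(a)}]
Let $S_k:=\sum_{a\in\alpha_k}V(w_a)$. By (R), $S_1\le2\mathcal R$. The map
$v_b$ is a monotonic homeomorphism preserving null sets in both directions,
so \eqref{rec} gives $V(w_c)=V(g_bw_a)$. In particular
$\sum_bV(g_b)=S_1$.

Suppose $S_k<\infty$ and take right continuous versions of the $w_a$ and
$g_b$. By (U) and \eqref{gap},
\[
\sum_{b\in\alpha}g_b\le\theta,\qquad
\sum_{a\in\alpha_k}w_a=\T^k1\le H:=\|h\|_\infty+C
\]
almost everywhere. These bounds hold everywhere, because the finite partial
sums are right continuous. For $x<y$ and $\Delta f:=f(y)-f(x)$, we have
$\Delta(g_bw_a)=g_b(x)\Delta w_a+w_a(y)\Delta g_b$, whence
\[
\sum_{a,b}|\Delta(g_bw_a)|\le\theta\sum_a|\Delta w_a|+H\sum_b|\Delta g_b|.
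\]
Sum this along a subdivision of $\mathbb R$. The variations of any finitely
many functions are approximated by a common subdivision, so
$S_{k+1}\le\theta S_k+HS_1$. As $H\ge1$, induction gives
\begin{equation}\label{sum}
S_k\le M:=\frac{2H\mathcal R}{1-\theta}\qquad(k\ge1),
\end{equation}
which is the hypothesis of lemma \ref{shift} with $s=0$.
\end{proof}

\begin{proof}[Proof of theorem 1 {\rm(b)}]
For $a\in\alpha_k$, the function $w_a=|v_a'|$ is $C^1$ on $T^ka$. With
$K:=L/(1-\theta)$, we claim that
\begin{equation}\label{der}
|w_a'|\le Kw_a\quad\text{on }T^ka.
\end{equation}
This is trivial for $k=0$. If it holds for $a$, differentiate \eqref{rec},
using $|g_b'|\le L$, $g_b\le\theta$ and $|v_b'|=g_b\circ v_b$:
\[
|w_c'|\le\bigl((Lw_a+\theta Kw_a)\,g_b\bigr)\circ v_b=Kw_c
\quad\text{on }T^{k+1}c.
\]
This proves the claim. Thus on the interval $T^ka$, the function $w_a$ has
variation at most $Km(a)$ and mean value at most $m(a)/\eta$. Adding the
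two jumps at the endpoints, we get
\begin{equation}\label{one}
\|w_a\|_\infty\le(\eta^{-1}+K)\,m(a),\qquad
V(w_a)\le(2\eta^{-1}+3K)\,m(a).
\end{equation}
Summing over $a\subset A$ gives the hypothesis of lemma \ref{shift} with
$s=1$.
\end{proof}

\begin{proof}[Proof of theorem 1 {\rm(c)}]
Fix $n\ge1$. If $a\in\alpha_k$ has $P(a)>0$ and $B:=T^n(T^ka)$, then
$a\subset T^{-(n+k)}B$, so
\[
1\ge\phi_+(n)\ge1-P\bigl(T^n(T^ka)\bigr).
\]
The finitely many $n$-cylinders cover all but finitely many points. On each
of them $T^n$ is bounded, monotonic and continuous, hence uniformly
continuous. So for an interval $J$, the set $T^nJ$ is a finite union of
intervals and points, and $m(T^nJ)\to0$ as $m(J)\to0$. Since $P\ll m$, also
$P(T^nJ)\to0$. Take $J=T^ka$ arbitrarily short.
\end{proof}

\subsection*{Remark}
Remark 2 of \cite{A-N} asks whether $\eta>0$ keeps $m(T^ka\cap[h>0])$ away
from zero over the cylinders with $P(a)>0$. For weakly mixing AFU maps, the
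same shift shows that it does. With $N:=\eta^{-1}+K$, \eqref{one} gives
$m(A\cap T^{-k}B)\le Nm(A)m(B)$ for all unions $A$ of $k$-cylinders.
Replacing $A$ by $T^{-j}A$ and $k$ by $k+j$, and letting $j\to\infty$,
\[
P(A\cap T^{-k}B)\le NP(A)\,m(B).
\]
For $A=a$ and $B=T^ka\cap[h>0]$ the left side is $P(a)$. Hence
$m(T^ka\cap[h>0])\ge1/N$ whenever $P(a)>0$.

\section{Examples}

\subsection*{$\beta$-expansions}
For $Tx=\beta x\bmod1$ with $\beta>1$, we have
$w_a=\beta^{-k}1_{T^ka}$, so
\[
V(w_a)=2\beta^{-k}=\frac{2m(a)}{m(T^ka)}.
\]
Here \eqref{sum} is the counting bound $\#\alpha_k=O(\beta^k)$, and the
hypothesis of lemma \ref{shift} with $s=1$ is equivalent to $\eta>0$.
For the parameters $\beta$ having this property, see \cite[\S2]{A-N}.

\subsection*{Cylinders of probability zero}
Let $Tx=2x\bmod\frac12$ on $[0,\frac12)$. On $[\frac12,1)$, viewed as a
circle, let $T$ be the rotation by an irrational $\gamma\in(0,\frac12)$.
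Let $\alpha$ consist of the four open intervals cut out by $\frac14$,
$\frac12$ and $1-\gamma$. The lengths of the $k$-cylinders tend to zero
uniformly, so $\alpha$ generates $\B(X)$ mod $m$. The cylinders in the
right half have $m(T^ka)=m(a)\to0$. However, for the a.c.i.p.
$P=2m|_{[0,1/2]}$, the $\sigma$-algebras $\sigma(\alpha_k)$ and
$T^{-k}\B(X)$ are independent, so $\phi_+(n)=0$ for all $n$. Thus the
condition $P(a)>0$ in theorem \ref{main}(c) cannot be omitted.

\end{document}
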